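# The Hasse principle with exceptional sets of positive density, by counting orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishitsuka and Ito proved that, for certain finite Galois modules $M$ over a global field $K$, a class in $H^1(K,M)$ is zero if it vanishes on a set of places of density greater than $1-1/|M|$. We give a one-page proof of their full theorem. The density threshold comes from comparing the number of Galois orbits on $M$ with the number on a torsor under $M$. This comparison needs no case analysis and applies to every finite Galois module.

## 1. Introduction

Let $K$ be a global field of any characteristic, let $\Gamma=\operatorname{Gal}(K^{\rm sep}/K)$, and let $M$ be a finite abelian group with a continuous action of $\Gamma$. For a set $S$ of finite places of $K$, write $\delta(S)$ for its Dirichlet density and consider the restriction map
$$
\operatorname{Res}_{M,S}\colon H^1(K,M)\longrightarrow\prod_{v\in S}H^1(K_v,M).
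$$

**Theorem A** (Ishitsuka–Ito [II, Theorem 1.2]). *Suppose that $M\cong(\mathbb Z/p^s\mathbb Z)^r$ as an abelian group, where $p$ is prime and one of the following holds:*

- *$p$ is odd, $r=1$ and $s\ge1$;*
- *$(r,s)=(2,1)$;*
- *$(p,r,s)=(2,1,1)$, $(2,1,2)$ or $(2,3,1)$.*

*If $\delta(S)>1-p^{-rs}$, then $\operatorname{Res}_{M,S}$ is injective.*

### Previous work

For sets of density one, the result was known earlier; see [M, Chapter I, §9] and [DZ]. Theorem A answers a question of Serre. Neither its list of triples nor its threshold can be improved [II, Theorem 1.3]. Ivanov [I] proves Hasse principles for *stable* sets of primes, which may have small density but must satisfy a different hypothesis.

The only previous proof of Theorem A that I know is the one in [II]. Its main step, Proposition 2.5 there, says that for the listed triples the proportion of fixed-point-free elements in a subgroup of $\mathrm{AGL}_r(\mathbb Z/p^s\mathbb Z)$ is either $0$ or at least $p^{-rs}$. It is proved in three cases:

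- For $p=2$, it is checked by computer for all subgroups of four affine groups.
- For odd $p$ and $r=1$, it follows from a count of translations.
- For odd $p$ and $r=2$, it uses a classification of fixed-point-free elements, the orders of their centralizers, the Cameron–Cohen theorem [CC], and an analysis of triangular subgroups.

When there are no fixed-point-free elements, a Sylow argument of Serre gives a common fixed point for $r\le2$. The case $\mathbb F_2^3$, observed in [DZ, Remark 3.6], is verified in [II] by computer or by checking three matrix groups separately (Remark 2.11 there).

### What is new

We replace the whole proof of [II, Proposition 2.5] by the single formula (2) below. We also replace the verification for $\mathbb F_2^3$ by the pigeonhole inequality $4+4+1>8$. Since (2) uses nothing about the structure of $M$, it also gives the following result, which to my knowledge is new.

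**Theorem B.** *Let $M$ be any finite Galois module over $K$, and suppose that $\delta(S)>1-1/|M|$. Then every class in $\ker\operatorname{Res}_{M,S}$ vanishes at every finite place where $M$ is unramified.*

The passage to an affine action and the reduction to a Sylow subgroup are standard, and both appear in [II]. We prove them again here. Bounding the number of fixed-point-free elements by orbit counting goes back to Cameron and Cohen [CC]; see also [S]. They compare a *transitive* action on a set $X$ with the action on $X\times X$. We compare an affine action with its linear part, so transitivity is not needed.

### Tools

Write $Y^g$ for the set of points of $Y$ fixed by $g$. Apart from elementary algebra, we use two standard facts.

**Orbit counting** (Cauchy–Frobenius). If a finite group $G$ acts on a finite set $Y$, the number of orbits is
$$
|Y/G|=\frac1{|G|}\sum_{g\in G}|Y^g|.
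$$

**Chebotarev's theorem** [FJ, Theorem 6.3.1]. Let $L/K$ be a finite Galois extension of global fields with group $G$, and let $D\subseteq G$ be stable under conjugation. The finite places of $K$ that are unramified in $L$ and have Frobenius class in $D$ have Dirichlet density $|D|/|G|$.

## 2. Proof of Theorems A and B

Let $M$ be any finite Galois module, and suppose that $\delta(S)>1-1/|M|$. Take $\alpha\in\ker\operatorname{Res}_{M,S}$, represented by a continuous cocycle $c\colon\Gamma\to M$. Let $X$ be the set $M$ with the twisted action
$$
g*x=gx+c(g).
$$
This is an action because $c(gh)=c(g)+g\,c(h)$. The equation $g*x=x$ says that $c(g)=x-gx$. Hence *$\alpha$ vanishes on a closed subgroup of $\Gamma$ if and only if that subgroup fixes a point of $X$.*

Let $G=\operatorname{Gal}(L/K)$ be the image of $\Gamma$ in the symmetric group of $X$. The identity $g*x-g*y=g(x-y)$ shows that the action on $M$ also factors through $G$, and that
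$$
X^g\ \text{ is either empty or a coset of }\ M^g. \tag{1}
$$

### Step 1. Every element of $G$ fixes a point of $X$

Let $D=\{g\in G: X^g=\varnothing\}$, a set stable under conjugation. If $v\in S$ is unramified in $L$, its Frobenius elements lie outside $D$, because $\alpha$ vanishes at $v$. By Chebotarev's theorem,
$$
|D|/|G|\le 1-\delta(S)<1/|M|.
$$
Now count the orbits of $G$ on $M$ and on $X$, and subtract. By (1), the terms with $g\notin D$ cancel, leaving
$$
|M/G|-|X/G|\;=\;\frac1{|G|}\sum_{g\in D}|M^g|\;\le\;\frac{|D|}{|G|}\,|M|\;<\;1. \tag{2}
$$
The left side is an integer, and every term of the sum is positive since $0\in M^g$. So $D$ is empty, and (1) gives
$$
|X^g|=|M^g|\ge1\qquad\text{for all } g\in G. \tag{3}
$$

In particular, an element acting trivially on $M$ acts trivially on $X$. Thus $G$ embeds in $\operatorname{Aut}(M)$.

This already proves Theorem B. Indeed, if $M$ is unramified at $v$, then so is $L$. A decomposition group at $v$ in $G$ is then cyclic, so it fixes a point of $X$ by (3).

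From now on, assume that $M$ is as in Theorem A.

### Step 2. A Sylow $p$-subgroup $P$ of $G$ fixes a point of $X$

If $P$ is cyclic, apply (3) to a generator. This covers $r=1$, since $(\mathbb Z/p^s\mathbb Z)^\times$ is cyclic in the listed cases. It also covers $r=2$, since $|\mathrm{GL}_2(\mathbb F_p)|=p(p-1)^2(p+1)$.

If $P$ is not cyclic, then $M\cong\mathbb F_2^3$. The Sylow $2$-subgroups of $\mathrm{GL}_3(\mathbb F_2)$ are dihedral of order $8$, so $P$ is such a group or a Klein four-group. Either way, $P$ is generated by two involutions $a$ and $b$. On $M$ we have $(a-1)^2=(b-1)^2=0$, so $M^a$ and $M^b$ have dimension at least $2$. By (3),
$$
|X^a|+|X^b|+|X^{ab}|\ge4+4+1>8=|X|.
$$
Two of these three sets therefore share a point. Any two of $a,b,ab$ generate $P$, so $P$ fixes that point.

### Step 3. The group $G$ fixes a point of $X$

Let $O\subseteq X$ be the $G$-orbit of a point fixed by $P$. Its size $n$ divides $[G:P]$, so multiplication by $n$ is invertible on $M$. The barycentre $z=n^{-1}\sum_{x\in O}x$ satisfies
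$$
g*z=n^{-1}\sum_{x\in O}\bigl(gx+c(g)\bigr)=n^{-1}\sum_{x\in O}g*x=z
$$
for every $g\in\Gamma$. Hence $\alpha=0$, which proves Theorem A. $\qquad\blacksquare$

## 3. Remarks

**The density need not exist.** The hypothesis on $S$ was used only to get $|D|/|G|<1/|M|$. So both theorems hold, with the same proof, when $\delta(S)$ denotes the upper Dirichlet density.

**Sharpness of Theorem B.** Take $K=\mathbb Q$, $M=\mu_p$, and let $\alpha$ be the Kummer class of $2$. Then $X$ is the set of roots of $T^p-2$, and $G=\mathrm{AGL}_1(\mathbb F_p)$ has order $p(p-1)$. The set $D$ consists of the $p-1$ nontrivial translations. So $\alpha$ vanishes on a set of primes of density exactly $1-1/|M|$, and is nonzero at infinitely many primes.

**Divisibility by arbitrary integers.** Let $A/K$ be an abelian variety of dimension $d$, let $m\ge1$ be invertible in $K$, and let $Q\in A(K)$. The Kummer class of $Q$ in $H^1(K,A[m])$ vanishes at $v$ exactly when $Q\in mA(K_v)$. By Theorem B, if this holds on a set of places of density greater than $1-m^{-2d}$, then it holds at all but finitely many places.
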